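\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newtheorem{thm}{Theorem}
\newtheorem{prob}{Probability Result}
\newtheorem{numb}{Number Theory Result}

\title[Character sums over moving intervals]{Character sums over short moving intervals, via the Fej\'er kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harper disproved a conjecture of Lamzouri by showing that sums of a character modulo a prime $q$, over a random interval of length $q/\log^A q$, need not have the standard Gaussian limit. We give a short proof for every $A>0$, both for the Legendre symbol and for non-real characters. An exact identity reduces the problem to an average of the character against the Fej\'er kernel, which we bound below by positivity. We need neither P\'olya's expansion nor any theorem on large character sums. We also give a short proof of Harper's complementary results for almost all characters.
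\end{abstract}

\maketitle

\section{Introduction}
For a non-principal character $\chi$ modulo a large prime $q$, put
$$ S_{\chi,H}(x) := \sum_{x<n\le x+H}\chi(n), $$
and let $X$ be uniform on $\{0,1,\dots,q-1\}$. Suppose first that $H\to\infty$ and $H=q^{o(1)}$. Davenport and Erd\H{o}s~\cite{DE} showed that $S_{\chi,H}(X)/\sqrt H$ then tends in distribution to $N(0,1)$ when $\chi$ is the Legendre symbol. For non-real $\chi$, Lamzouri~\cite{La} obtained the limit $Z_1+iZ_2$, with $Z_1,Z_2$ independent $N(0,1/2)$ variables. He conjectured that both limits persist as long as $H=o(q/\log q)$. The main results of Harper~\cite{Ha} refute this, and the purpose of this note is to prove them more simply.

\subsection{Statement of results}
The following are Theorems 1 and 2 of \cite{Ha}, with the loss of variance made explicit. We write $\rho$ for the Dickman function, and $c=c(A):=\rho(3A)/10>0$.

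\begin{thm}
Fix $A>0$, and let $H=q/\log^A q$ and $\chi=\leg{\cdot}{q}$. For each large $Q$ one can choose a prime $Q<q\le 2Q$ so that, as $Q\to\infty$, every subsequential limit in distribution $Z$ of $S_{\chi,H}(X)/\sqrt H$ has $\E|Z|^2\le 1-c^2$. In particular, $S_{\chi,H}(X)/\sqrt H$ does not tend to $N(0,1)$ as $q\to\infty$ through the primes.
\end{thm}

\begin{thm}
Fix $A>0$, and let $H=q/\log^A q$. For each large prime $q$ one can choose a non-real character $\chi$ mod $q$ so that every subsequential limit in distribution $Z$ of $S_{\chi,H}(X)/\sqrt H$ has $\E|Z|^2\le 1-c^2$. In particular, $S_{\chi,H}(X)/\sqrt H$ does not tend to $Z_1+iZ_2$.
\end{thm}

The reason for the failure was found by Harper: if $\chi$ is biased on the integers up to about $q/H$, then part of the variance is carried by an event of vanishing probability. His proof subtracts a multiple of a Dirichlet kernel from P\'olya's Fourier expansion. It estimates the kernel in $L^1$, and the difference in $L^2$ by a Taylor expansion with an auxiliary small parameter. The biased characters are imported from a theorem of Granville and Soundararajan~\cite{GS} and an adaptation of a theorem of Kalmynin~\cite{Ka}.

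We instead add up $S_{\chi,H}(x)$ over the intervals that contain $0$. Up to normalisation, the result is exactly the mean $F(\chi)$ of $\chi$ against the Fej\'er kernel, and Cauchy--Schwarz shows that these few intervals carry a share at least $|F(\chi)|^2$ of the variance. The kernel is non-negative. So to make $F(\chi)$ large, we only need a family of characters in which the mean of $\chi(k)$ is essentially non-negative in general, and is near $1$ for smooth $k$. Orthogonality supplies this in both cases. Apart from Gauss sums, quadratic reciprocity and the bound $\prod_{p\le y}p\le 4^y$, we quote only Dickman's theorem and (for Theorem 1) the classical theory of primes in progressions. The proofs occupy sections 2--4.

Harper also showed that such characters are rare. Sections 5 and 6, which are not needed for Theorems 1 and 2, reprove those results.

\begin{thm}
Suppose $H=H(q)$ satisfies $q/H\to\infty$ and $q/H=q^{o(1)}$. There is a set of primes along which $S_{\chi,H}(X)/\sqrt H\stackrel{d}{\to}N(0,1)$ for $\chi=\leg{\cdot}{q}$, and which omits a proportion $O(\exp(-\min_{Q\le q\le 2Q}\log^{3/4}(q/H)))$ of the primes in $[Q,2Q]$ for each $Q=2^j$.
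\end{thm}

\begin{thm}
For $H$ as in Theorem 3, there are sets $\mathcal G_q$ of at least $q(1-O(e^{-\log^{3/4}(q/H)}))$ characters mod $q$ such that $S_{\chi,H}(X)/\sqrt H\stackrel{d}{\to}Z_1+iZ_2$ for every choice of $\chi\in\mathcal G_q$.
\end{thm}

Here we follow Harper's plan of bounding moments in mean square over the family, and we borrow his rounding of $q/H$. A single counting lemma replaces the moment estimates of Benatar, Nishry and Rodgers~\cite{BNR} and their extensions in \cite{Ha}, and no sieve is required.

\subsection{Discussion and related work}
Making $\chi(p)$ close to $1$ for small $p$, so that smooth numbers create a bias, is the idea behind the results of \cite{GS} and \cite{Ka} mentioned above. Section 3 is a streamlined form of Kalmynin's averaging, with his cutoff $\log^{1/3}Q$. Positivity replaces his count of representations. His case analysis of exceptional zeros is avoided by the familiar device of deleting one prime (see e.g.\ \cite{FGKMT}).

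Section 4 is an instance of Soundararajan's resonance method~\cite{So}, which was applied to character sums by Hough~\cite{Ho} and, in the first moment form used here, by Munsch~\cite{Mu}. Large values of the single sum $S_{\chi,H}(0)$ at our length $H$ are studied in \cite{GS}, by Bujold~\cite{Bu}, and by Dong, Zhao and Zhou~\cite{DZZ}. The last paper is closest to section 4, as it also pairs a resonator supported on divisors with a non-negative Fourier weight.

In section 5, the use of the product $\prod(1+tY_k)$ goes back to Salem and Zygmund (see \cite{SZ}, and McLeish~\cite{Mc}). The counting lemma is a pared down version of the argument of \cite{BNR}, which draws on Vaughan and Wooley~\cite{VW}.

We have not optimised $c$. Our arguments do not address Harper's question of whether the central limit theorem holds for all non-principal characters once $H\to\infty$ and $\log(q/H)/\log\log q\to\infty$.

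\section{Tools for Theorems 1 and 2}
Let $h:=\lfloor H\rfloor<q$. Since $h\sim H$, we may work throughout with $V:=S_{\chi,H}(X)/\sqrt h$. Write $e(t)=e^{2\pi it}$ and
$$ D(k):=\sum_{n=1}^h e(kn/q),\qquad \mu(k):=\frac{|D(k)|^2}{qh},\qquad F(\chi):=\sum_{|k|<q/2}\mu(k)\chi(k). $$
The Fej\'er weights $\mu(k)$, $|k|<q/2$, sum to $1$ by Parseval's identity. In particular $|F(\chi)|\le1$.

\begin{prob}\label{spike}
For every non-principal $\chi$ mod $q$ and every $a>0$,
$$ \E\min\{|V|^2,a\}\le 1-|F(\chi)|^2+\frac{ah}{q}. $$
Hence if $V\stackrel{d}{\to}Z$ along a sequence with $h/q\to0$ and $|F(\chi)|\ge c$, then $\E|Z|^2\le1-c^2$.
\end{prob}

\begin{proof}
The Gauss sum $\tau(\chi)$ has modulus $\sqrt q$, and $\tau(\chi)\overline\chi(n)=\sum_{|k|<q/2}\chi(k)e(kn/q)$ for all $n$. So for integers $x$,
\begin{equation}\label{fourier}
\overline{S_{\chi,H}(x)}=\frac1{\tau(\chi)}\sum_{|k|<q/2}\chi(k)D(k)e(kx/q).
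\end{equation}
Parseval's identity gives $\E|V|^2\le1$. Summing $e(kx/q)$ over $q-h\le x<q$ produces $\overline{D(k)}$, and therefore
$$ \sum_{q-h\le x<q}\overline{S_{\chi,H}(x)}=\frac{qh}{\tau(\chi)}F(\chi). $$
By Cauchy--Schwarz, $\sum_{q-h\le x<q}|S_{\chi,H}(x)|^2\ge qh|F(\chi)|^2$. Thus the event $X<q-h$ contributes at most $1-|F(\chi)|^2$ to $\E|V|^2$. Its complement has probability $h/q$, which proves the inequality. For the last assertion, pass to the limit using the bounded continuous function $\min\{|v|^2,a\}$, and then let $a\to\infty$.
\end{proof}

Next we record the shape of $\mu$. With $g(t):=\sin(\pi t)/(\pi t)$ and $g(0):=1$, summing the geometric series gives
$$ \mu(k)=\frac hq\cdot\frac{g(kh/q)^2}{g(k/q)^2},\qquad\text{and}\qquad \mu(k)\le\frac{q}{4hk^2}\quad(0<|k|<q/2). $$
Suppose that $h\to\infty$ and $N\sim q/h\to\infty$. Then for fixed $C\ge1$ and large $q$,
\begin{equation}\label{shape}
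\mu(k)=\frac{g(k/N)^2+o(1)}{N}\ \text{ uniformly for }|k|\le CN,\qquad \sum_{CN<|k|<q/2}\mu(k)\le\frac1C .
\end{equation}

In sections 3 and 4 we shall have $Q\le q\le2Q$, and we put
$$ N:=\log^AQ,\qquad y:=\log^{1/3}Q,\qquad \mathcal S:=\{1\le k\le N/2:\ p\mid k\Rightarrow p\le y\}. $$
Then $N\sim q/h$ uniformly in $q$. Dickman's theorem \cite[section 7.1]{MV} says that the proportion of integers up to $x$ with no prime factor above $y$ tends to $\rho(u)>0$ when $x\to\infty$ and $\log x/\log y\to u$. So $|\mathcal S|\sim\rho(3A)N/2$. As $g^2\ge4/\pi^2>2/5$ on $[0,1/2]$, for large $Q$ we get
\begin{equation}\label{mass}
\frac1N\sum_{k\in\mathcal S}g(k/N)^2\ge2c .
\end{equation}

For Theorem 1 we also need a standard form of the prime number theorem in progressions.

\begin{numb}\label{page}
For large $Q$ there is a prime $\ell=\ell(Q)$, tending to infinity with $Q$, such that
$$ \#\{Q<q\le2Q:\ q\text{ prime},\ q\equiv a\bmod m\}=(1+o(1))\frac{Q}{\phi(m)\log Q} $$
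uniformly for $m\le T:=\exp(\log^{2/5}Q)$ with $\ell\nmid m$, and $(a,m)=1$.
\end{numb}

\begin{proof}
We recall two theorems of Page \cite[Corollaries 11.10 and 11.17]{MV}, in which $c_1,c_2>0$ are absolute. First, the $L$-functions of the primitive characters of conductor at most $T$ have between them at most one zero in $[1-c_1/\log T,1)$, and its character is quadratic. Second, for $(a,m)=1$ and $m\le e^{\sqrt{\log x}}$,
$$ \sum_{\substack{n\le x\\ n\equiv a\bmod m}}\Lambda(n)=\frac{x+O(x^\beta)}{\phi(m)}+O(xe^{-c_2\sqrt{\log x}}), $$
where the term $O(x^\beta)$ occurs only if an $L$-function mod $m$ has an exceptional real zero $\beta<1$.

If the zero in the first statement exists, let $\ell$ be the largest prime factor of its conductor. Otherwise take any prime $\ell>T$. Each prime is the largest prime factor of the conductor of only finitely many primitive quadratic characters, and their $L$-functions do not vanish near $1$, so $\ell\to\infty$. If $m\le T$ and $\ell\nmid m$, then any $\beta$ that occurs is below $1-c_1/\log T$. For $x=Q,2Q$, both error terms and the contribution of higher prime powers are then $o(Q/\phi(m))$.
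\end{proof}

\section{Proof of Theorem 1}
Let $M:=4\prod_{p\le y,\,p\ne\ell}p\le4^{y+1}$, and let $\mathcal Q$ be the set of primes $Q<q\le2Q$ with $q\equiv1$ mod $M$. It is non-empty by Number Theory Result~\ref{page}. Let $\lambda(k)$ be the mean of $\leg kq$ over $q\in\mathcal Q$, and fix $C:=2/c$. We claim that, uniformly for $|k|\le CN$ with $\ell\nmid k$,
\begin{equation}\label{positive}
\lambda(k)\ge-o(1),\qquad\text{and}\qquad\lambda(k)=1\ \text{ if }k\in\mathcal S.
\end{equation}

By quadratic reciprocity, $\leg kq=\psi_k(q)$ for a Dirichlet character $\psi_k$ mod $4|k|$. The modulus $m:=M|k|$ is at most $T$ and is not divisible by $\ell$. So by Number Theory Result~\ref{page}, each class in the group
$$ G:=\{a\in(\Z/m\Z)^\times:\ a\equiv1\bmod M\} $$
contains a proportion $(1+o(1))/|G|$ of $\mathcal Q$. Hence $\lambda(k)$ is within $o(1)$ of the mean of the character $\psi_k$ over $G$, which is $0$ or $1$. If also $k\in\mathcal S$, then each prime $p\mid k$ has $4p\mid M$, so $\leg pq=\psi_p(1)=1$ for all $q\in\mathcal Q$. This proves \eqref{positive}.

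There are only $o(N)$ multiples of $\ell$ in $[-CN,CN]$. So \eqref{shape}, \eqref{positive} and \eqref{mass} give
$$ \frac1{|\mathcal Q|}\sum_{q\in\mathcal Q}F\left(\leg{\cdot}{q}\right)\ge\frac1N\sum_{|k|\le CN}g(k/N)^2\lambda(k)-\frac1C-o(1)\ge2c-\frac c2-o(1). $$
For large $Q$, some $q\in\mathcal Q$ therefore has $F(\leg{\cdot}{q})\ge c$. Now apply Probability Result~\ref{spike}. \qed

\section{Proof of Theorem 2}
Take $Q=q$ and $\nu:=\lfloor y\rfloor$, and let $R$ be the set of divisors of $\prod_{p\le y}p^{\nu-1}$. Its elements are at most $4^{y^2}=q^{o(1)}$, so they are distinct and non-zero mod $q$, and $|R|=q^{o(1)}$. Give each character mod $q$ the weight
$$ w(\chi):=\frac1{(q-1)|R|}\Bigl|\sum_{r\in R}\chi(r)\Bigr|^2 . $$
By orthogonality, for every integer $k$,
$$ \lambda(k):=\sum_{\chi\bmod q}w(\chi)\chi(k)=\frac{\#\{(r,s)\in R^2:\ kr\equiv s\bmod q\}}{|R|}\ge0 . $$
The case $k=1$ shows that the weights sum to $1$. If $k=\prod p^{\alpha_p}\in\mathcal S$, then the proportion of $r\in R$ with $kr\notin R$ is at most $\sum_p\alpha_p/\nu\ll(\log N)/y$. Thus $\lambda(k)\ge1-o(1)$ uniformly on $\mathcal S$, and \eqref{shape} and \eqref{mass} give
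$$ \sum_{\chi\bmod q}w(\chi)F(\chi)=\sum_{|k|<q/2}\mu(k)\lambda(k)\ge2c-o(1). $$
The two real characters contribute at most $2|R|/(q-1)=o(1)$ in absolute value. For large $q$, some non-real $\chi$ therefore has $|F(\chi)|\ge c$. Now apply Probability Result~\ref{spike}, noting that $\E|Z_1+iZ_2|^2=1$. \qed

\section{Tools for Theorems 3 and 4}
The first tool lets us consider only products of distinct terms when computing moments.

\begin{prob}\label{clt}
Consider a sequence of finite families $(Y_k)$ of real random variables. Suppose that $\max_k\|Y_k\|_\infty\to0$, and that $\sum Y_k^2$ is uniformly bounded and tends in probability to a constant $\sigma^2$. Let $s_r$ be the $r$-th elementary symmetric function of the $Y_k$. If $\E s_r\to0$ for each fixed $r\ge1$, then $W:=\sum Y_k\stackrel{d}{\to}N(0,\sigma^2)$.
\end{prob}

\begin{proof}
Define polynomials $P_r$ by $\sum_rP_r(w)t^r=\exp(tw-\sigma^2t^2/2)$. Then $P_r$ has leading term $w^r/r!$, and has mean zero under $N(0,\sigma^2)$ for $r\ge1$. With $p_j:=\sum Y_k^j$ we have the formal identity
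$$ \sum_rs_rt^r=\prod_k(1+tY_k)=\exp\bigl(tW-p_2t^2/2+p_3t^3/3-\cdots\bigr). $$
Comparing coefficients gives $s_r=P_r(W)+O_r(\xi(1+|W|^{r-1}))$, where $\xi:=|p_2-\sigma^2|+\sum_{3\le j\le r}|p_j|$ is bounded and tends to $0$ in probability. For even $r$ this implies $s_r\ge W^r/(2\cdot r!)-O_r(1)$, so every moment of $W$ stays bounded. Cauchy--Schwarz now yields $\E P_r(W)\to0$ for all $r\ge1$. By induction on $r$ the moments of $W$ tend to those of $N(0,\sigma^2)$, which suffices.
\end{proof}

\begin{numb}\label{count}
Fix $r\ge1$ and signs $\varepsilon_1,\dots,\varepsilon_r$. As $K\to\infty$, there are at most $K^{r-1/(2r+3)+o(1)}$ tuples of positive integers $k_1,\dots,k_{2r}\le K$ whose product is a square, with $k_1,\dots,k_r$ distinct and $\sum_{i\le r}\varepsilon_ik_i=0$.
\end{numb}

\begin{proof}
Put $B:=K^{1/(2r+3)}$, and let $\mathcal U$ be the set of $2r$-tuples of positive integers whose product is a square not exceeding $(K^r/B)^2$. The divisor bound gives $|\mathcal U|\le K^{r+o(1)}/B$. Those of our tuples with $k_1\le K/B^2$ lie in $\mathcal U$.

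For the others, write $k_1=u^2s$ with $s$ squarefree. Each prime factor of $s$ divides another $k_j$, so
$$ B^{2r+1}<k_1\le u^2\prod_{j=2}^{2r}\gcd(k_1,k_j). $$
Thus $u$ or some $\gcd(k_1,k_j)$ exceeds $B$; call this number $d$. Divide $k_1$ by $d^2$ in the first case, and divide both $k_1$ and $k_j$ by $d$ in the second. This gives a tuple $(k_i')\in\mathcal U$.

Given $(k_i')$ and which of the $2r$ operations was used, the linear equation determines $d$. Indeed, the coefficient of $d^2$ or $d$ in it is $\varepsilon_1k_1'$, or else $\varepsilon_1k_1'+\varepsilon_jk_j'$ with $j\le r$, and the latter is non-zero because $k_1\ne k_j$. So there are at most $(2r+1)|\mathcal U|$ tuples in all.
\end{proof}

\section{Proof of Theorems 3 and 4}

\subsection{Shortening the Fourier sum}
Put $\theta:=(X+(h+1)/2)/q$, so that $\E e(n\theta)=0$ for integers $0<|n|<q$. Pairing $k$ with $-k$ in \eqref{fourier}, for even $\chi$ we get
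$$ \overline V=\omega\sum_{1\le k<q/2}2b_k\chi(k)\cos(2\pi k\theta),\qquad b_k:=\sqrt{\frac hq}\,\frac{g(kh/q)}{g(k/q)}, $$
where $\omega=\sqrt q/\tau(\chi)$. For odd $\chi$ the same holds with sines and $\omega=i\sqrt q/\tau(\chi)$, and everything below applies equally. If $\chi$ is real then $\omega=\pm1$, since $\tau(\chi)^2=\chi(-1)q$.

From now on let $N=N(q)$ be the least number of the form $e^{\sqrt j}$, $j\in\mathbb N$, that is at least $q/H$. Then $N\sim q/h$. Put $K:=N\log N=q^{o(1)}$, and let $a_k:=g(k/N)/\sqrt N$ for $1\le k\le K$ and $a_k:=0$ for $k>K$. As in \eqref{shape}, the terms $k\le CN$ contribute $o(1)$ to $\sum_{1\le k<q/2}|a_k-b_k|^2$ and the others contribute $O(1/C)$, for any fixed $C$. So this sum tends to $0$, and replacing $b_k$ by $a_k$ changes $\overline V$ by $o(1)$ in $L^2$. Since $2\sum b_k^2=1-h/q$, we also have $\sum a_k^2\to1/2$.

\subsection{A sufficient condition}
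Reading $\chi(k)^{-1}$ as $\overline\chi(k)$, define for $r\ge1$
$$ \Delta_r(\chi,N):=\sum_{\varepsilon,\delta\in\{\pm1\}^r}\Biggl|\sum_{\substack{k_1,\dots,k_r\le K\text{ distinct}\\ \varepsilon_1k_1+\dots+\varepsilon_rk_r=0}}\ \prod_{i=1}^ra_{k_i}\chi(k_i)^{\delta_i}\Biggr|^2 . $$
Put $\Delta_0:=0$ for Theorem 3, and $\Delta_0:=|\sum a_k^2\chi(k)^2|^2$ for Theorem 4. We claim that the required limit holds along any sequence of non-principal characters (real ones, for Theorem 3) with $\Delta_r(\chi,N(q))\to0$ for each fixed $r\ge0$.

Fix $z$ with $|z|=1$, taking $z=1$ for Theorem 3, and let
$$ Y_k:=2a_k\operatorname{Re}\bigl(z\omega\chi(k)\bigr)\cos(2\pi k\theta). $$
Then $|Y_k|\le2|a_k|\le2/\sqrt N$, and $\sum Y_k^2$ is bounded. By the double angle formula, $\sum Y_k^2$ has variance $\ll\sum a_k^4\ll1/N$ and mean $\sum a_k^2\bigl(1+\operatorname{Re}(z^2\omega^2\chi(k)^2)\bigr)$. This mean tends to $\sigma^2=1$ for Theorem 3, and to $\sigma^2=1/2$ for Theorem 4. Expanding the real parts and cosines gives $|\E s_r|\ll_r\Delta_r^{1/2}$ as soon as $rK<q$. So Probability Result~\ref{clt} yields $\operatorname{Re}(z\overline V)\stackrel{d}{\to}N(0,\sigma^2)$. This proves the claim, by the Cram\'er--Wold device in the complex case.

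\subsection{Averaging over the characters}
Our family consists of the Legendre symbols of the primes in $[Q,2Q]$ for Theorem 3, and of all characters mod $q=Q$ for Theorem 4. Let $\mathcal N$ be the set of values of $N(q)$ that occur. These are all $Q^{o(1)}$, and the least of them, $N_0$, tends to infinity. We show that for fixed $r\ge1$, uniformly for $N\in\mathcal N$,
\begin{equation}\label{mean}
\text{the mean of $\Delta_r(\chi,N)$ over the family is }\ll_rN^{-1/(12r)}.
\end{equation}

Opening the squares gives $O_r(K^{2r})$ terms. Each is a coefficient of size at most $N^{-r}$, independent of $\chi$, times $\chi(u)\overline\chi(v)$, where $uv=k_1\cdots k_{2r}\le K^{2r}=Q^{o(1)}$. By Number Theory Result~\ref{count}, the terms with $uv$ a square contribute $\ll_rN^{-1/(6r)}$ for every $\chi$. In the other terms $u\not\equiv v$ mod $q$, so they vanish on averaging over all characters mod $q$.

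For Legendre symbols, these other terms have $\chi(u)\overline\chi(v)=\psi_{uv}(q)$, with $\psi_{uv}$ a non-principal character mod $4uv$. By the Siegel--Walfisz theorem \cite[section 11.3]{MV}, a non-principal character of modulus at most $\log^BQ$ has mean $O_B(\log^{-B}Q)$ over the primes in $[Q,2Q]$, for any fixed $B$. So if $N\le\log^{12r}Q$, these terms contribute $O_r(N^{-r})$. If $N>\log^{12r}Q$, we use $\Delta_r\ge0$ to enlarge the family to the Jacobi symbols of all odd $q\in[Q,2Q]$. This costs a factor $\ll\log Q\le N^{1/(12r)}$. By periodicity, the non-square terms contribute $\ll_rK^{4r}/Q\ll_r1/N$ to the enlarged mean. This proves \eqref{mean}.

Since $\sum_je^{-\sqrt j/(24r)}$ converges, summing \eqref{mean} over $N\in\mathcal N$ shows that $\Delta_r(\chi,N(q))$ has mean $\ll_rN_0^{-1/(24r)}$. For Theorem 4, orthogonality also shows that $\Delta_0$ has mean $\sum a_k^4\ll1/N_0$. Each of these means is $o(\eta^2)$, where $\eta:=e^{-\log^{3/4}N_0}$. So if $J=J(Q)\to\infty$ slowly enough, then $\sum_{0\le r\le J}\Delta_r(\chi,N(q))$ has mean at most $\eta^2$ for large $Q$.

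By Markov's inequality, this sum exceeds $\eta$ for a proportion at most $\eta$ of the family. Discard those characters, and for Theorem 4 the principal character too. Since $N_0\ge\min q/H$, the discarded sets are as small as required. Any sequence of remaining characters satisfies the condition of section 6.2, and both theorems follow. \qed

\end{document}
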